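\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main results}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\MO}{\mathrm{MO}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lm}{lm}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt,topsep=5pt}

\title{Projective planes in varieties of modular ortholattices}
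\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Bruns that a variety of modular ortholattices with a subdirectly irreducible member of height greater than two contains an orthocomplemented projective plane. More generally, a variety with a subdirectly irreducible member of height at least $n$ has a simple member of height exactly $n$. We also determine the minimal varieties whose subdirectly irreducible members have unbounded height. There is one for each characteristic, generated by the subspace lattices of the generic Pfister forms over the prime field, and every variety of unbounded height contains one of them. The proof brings arbitrary noncommutative Gram matrices into Hankel form. This produces operators that act as commuting variables on part of a module, and Moore--Penrose inversion is shown to respect that action.
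\end{abstract}

\maketitle

\section*{Introduction}

Modular ortholattices were proposed by Birkhoff and von Neumann \cite{BvN} as the algebras of quantum logic. They include Boolean algebras, the subspace lattices of finite-dimensional anisotropic inner product spaces, and the projection lattices of finite von Neumann algebras and of $*$-regular rings. In this paper we study which finite-dimensional geometries must occur in a variety of modular ortholattices.

The subdirectly irreducible members of height two are the lattices $\MO_\kappa$, with $\kappa\geq2$ complementary pairs of atoms. Those of height three are the orthocomplemented projective planes. Bruns \cite{Bruns} showed in 1983 that a variety not contained in $\Var(\MO_2)$ contains $\MO_3$. He conjectured that a variety not contained in $\Var(\MO_\omega)$ contains a plane; see also \cite{BrunsHarding,HR99}. Roddy \cite{Roddy} proved that such a variety contains $\MO_\omega$, that is, an infinite projective \emph{line}. To our knowledge this has remained the strongest result valid for all varieties. More is known in the presence of additional structure: Herrmann and Roddy \cite{HR99,HR14} treat varieties generated by members of finite height, and Herrmann \cite{Herrmann} treats the projection lattices of finite von Neumann factors. We prove Bruns's conjecture, together with its analogue in every dimension.

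The difficulty comes from the subdirectly irreducible members without atoms. Such a lattice contains arbitrarily large families of orthogonal perspective elements, so von Neumann's coordinatization theorem applies to some of its intervals. Three such elements carry a diagonal Hermitian form, and the ratios $\alpha,\beta$ of its coefficients lie in a regular ring. If $\alpha=\beta=1$, one obtains the Euclidean plane over $\Q$. If $\alpha$ and $\beta$ commute, one can look for a plane over a residue field of the commutative regular ring they generate. In general neither condition holds. For a line there is only one ratio, and the question of commutativity does not arise.

The main ingredient of our proof is a way of making the ratios commute on a large set of vectors. We start from a very long orthogonal family, divide it into three parts, and make a triangular change of basis in each part so that the three Gram matrices become
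\[
 \bigl(\ell(\mu\nu)\bigr),\qquad
 \bigl(\ell(t_1\mu\nu)\bigr),\qquad
 \bigl(\ell(t_2\mu\nu)\bigr).
\]
Here $\mu,\nu$ range over the monomials of bounded degree in commuting variables $t_1,t_2$, and $\ell$ is a single linear map with noncommutative values. Such a change of basis always exists, because the monomials on the three diagonals are all different. The two ratios then act as multiplication by $t_1$ and $t_2$ below the top degree. As the degree tends to infinity, we obtain a module containing a copy of the rational function field $k(t_1,t_2)$ over a prime field $k$. We have no control over the operators on the rest of this module, and need none: the existence of adjoints forces Moore--Penrose inverses to preserve the copy of the field.

Section~\ref{sec:setting} fixes the terminology and ends with the statement of the results. In Section~\ref{sec:systems} we pass from a variety to a $*$-regular ring with long orthogonal families. Section~\ref{sec:moments} constructs the moment matrices. Section~\ref{sec:criterion} gives a criterion for a matrix ring to be a homomorphic image of a $*$-regular subring, and applies it to this construction. We deduce the conjecture and describe the minimal varieties in Section~\ref{sec:varieties}. Finally, Section~\ref{sec:comparison} compares these varieties with the one generated by Euclidean spaces.

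Both of our tools have classical antecedents. Moment matrices and truncated multiplication operators are standard in the theory of orthogonal polynomials \cite{DunklXu}. A successive choice of diagonal moments is also used to construct positive functionals in the real moment problem, as in \cite{Friedrich}. We use no positivity, and prescribe the Schur complements exactly. Representing a regular ring as a quotient of a ring of approximating sequences is a method of Tyukavkin \cite{Tyukavkin}; see \cite{HS} for its development. That method places an infinite-dimensional ring in the variety generated by finite-dimensional ones, whereas our approximation goes in the opposite direction.

\setcounter{tocdepth}{1}
\tableofcontents

\section{The setting and the main statements}\label{sec:setting}

\subsection{Ortholattices, heights, and varieties}

A \emph{modular ortholattice} is a bounded modular lattice $L$ with an order-reversing involution $x\mapsto x'$ such that $x\wedge x'=0$. Elements $x,y$ are \emph{orthogonal} if $x\leq y'$. Pairwise orthogonal elements are independent. The \emph{height} of $L$ is the supremum of the lengths of its finite chains. We write $\Var(\mathcal K)$ for the variety generated by a class $\mathcal K$ of modular ortholattices.

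Elements $x,y$ are \emph{perspective}, written $x\sim y$, if there is an \emph{axis} $c$ with
\[
 x\vee c=y\vee c,\qquad x\wedge c=y\wedge c=0.
\]
Replacing $c$ by $c\wedge(x\vee y)$, we may take the axis below $x\vee y$. Replacing it by $c\vee(x\vee c)'$, we may instead take it to be a common complement of $x$ and $y$. Only $0$ is perspective to $0$.

We use two standard facts; see \cite{Kalmbach}.
\begin{enumerate}[label=\textup{(O\arabic*)},leftmargin=14mm]
\item Taking the class of $0$ is an order isomorphism from the congruences of $L$ to the ideals closed under perspectivity.
\item An interval $[0,u]$, with complement $x\mapsto x'\wedge u$, belongs to $\Var(L)$. It is the image of the subalgebra $[0,u]\cup[u',1]$ under $x\mapsto x\wedge u$.
\end{enumerate}

A \emph{plane} is a simple modular ortholattice of height three. Equivalently, it is the subspace lattice of a nondegenerate projective plane, equipped with a polarity that has no absolute points.

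\begin{definition}
A variety of modular ortholattices is \emph{unbounded} if, for every $n$, it has a subdirectly irreducible member of height at least $n$.
\end{definition}

\subsection{Regular rings with involution and their projections}

Rings have an identity, which subrings and homomorphisms respect. A ring $S$ with involution is \emph{$*$-regular} if it is von Neumann regular and $a^*a=0$ implies $a=0$. Equivalently, every $a\in S$ has a \emph{Moore--Penrose inverse} $a^+$, which is the unique element satisfying
\[
 aa^+a=a,\qquad a^+aa^+=a^+,\qquad
 (aa^+)^*=aa^+,\qquad (a^+a)^*=a^+a.
\]
These equations imply
\begin{equation}\label{eq:MP}
 (a^*)^+=(a^+)^*,\qquad
 a^+=a^+(a^+)^*a^*,\qquad
 a^+aa^*=a^*.
\end{equation}
The projections $e=e^2=e^*$ form a modular ortholattice $\Proj(S)$. The map $e\mapsto eS$ identifies it with the lattice of principal right ideals, and its operations are determined by
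\begin{equation}\label{eq:operations}
 e'=1-e,\qquad
 e\vee f=f+\bigl(e(1-f)\bigr)^+e(1-f).
\end{equation}
For this background see \cite{Berberian,HS,vonNeumann}. A \emph{$*$-regular subring} is a subring closed under both $*$ and Moore--Penrose inversion.

\begin{lemma}[Transfer to projection lattices]\label{lem:transfer}
Let $\V$ be a variety of modular ortholattices. The class of $*$-regular rings $S$ with $\Proj(S)\in\V$ is closed under products, $*$-regular subrings, and quotients by two-sided ideals.
\end{lemma}

\begin{proof}
Products and subrings are covered by \eqref{eq:operations}. A two-sided ideal $I$ is closed under $*$ by the last equation of \eqref{eq:MP}. Thus $S/I$ inherits the involution and the Moore--Penrose inverses. By \eqref{eq:operations}, the quotient map induces a homomorphism $\Proj(S)\to\Proj(S/I)$. It is surjective: if $a$ maps to a projection $g$, then the projection $a^+a$ maps to $g^+g=g$.
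\end{proof}

The following classical theorem lets us pass from lattices to rings.

\begin{theorem}[von Neumann {\cite[Part II, Chapters IV and XIV]{vonNeumann}}]\label{thm:coordinates}
Suppose that the top element of a modular ortholattice $L$ is the join of $N\geq4$ pairwise orthogonal and pairwise perspective elements. Then $L\cong\Proj(S)$ for some $*$-regular ring $S$.
\end{theorem}

\subsection{Generic Pfister spaces}\label{subsec:pfister}

Let $V$ be a finite-dimensional vector space over a field $K$, with a symmetric bilinear form that is \emph{anisotropic}: $\langle a,a\rangle\neq0$ for $a\neq0$. Its subspaces form a modular ortholattice $\Lat(V)$. If $V\neq0$, this lattice is simple, since any two atoms are perspective. The ring $\End_K(V)$, with the adjoint involution, is $*$-regular and has projection lattice $\Lat(V)$.

Let $p$ be a prime or $0$, and let $k$ be the prime field of characteristic $p$. For $m\geq1$, put
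\[
 P=k[t_1,\dots,t_m],\qquad K=k(t_1,\dots,t_m).
\]
We order monomials by degree and then lexicographically, and write $\lm(f)$ for the leading monomial of a nonzero polynomial $f$. Let $\Sigma$ be the set of the $2^m$ squarefree monomials, including $1$. Every monomial has a unique expression
\begin{equation}\label{eq:parity}
 \sigma\mu^2,\qquad \sigma\in\Sigma,\quad \mu\text{ a monomial}.
\end{equation}
The \emph{generic Pfister space} $V_{p,m}$ is $K^\Sigma$ with the form
\[
 \langle a,b\rangle=\sum_{\sigma\in\Sigma}\sigma\,a_\sigma b_\sigma.
\]
This form is anisotropic in every characteristic. Indeed, after denominators are cleared, the nonzero summands $\sigma a_\sigma^2$ have distinct leading monomials by \eqref{eq:parity}. Define
\[
 \G_p=\Var\{\Lat(V_{p,m})\mid m\geq1\}.
\]

\begin{maintheorem}
Let $\V$ be a variety of modular ortholattices.
\begin{enumerate}[label=\textup{(\Alph*)}]
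\item If $\V$ has a subdirectly irreducible member of height at least $n\geq1$, then it has a simple member of height exactly $n$. In particular, either $\V\subseteq\Var(\MO_\omega)$ or $\V$ contains a plane.
\item The variety $\V$ is unbounded if and only if it contains $\G_p$ for some $p$. The varieties $\G_p$ are pairwise incomparable, and are exactly the minimal unbounded varieties.
\item No $\G_p$ contains the Euclidean plane $\Lat(\Q^3)$. In particular, $\G_0$ is a proper subvariety of $\Var\{\Lat(\Q^n)\mid n\geq1\}$, where $\Q^n$ has its standard inner product.
\end{enumerate}
\end{maintheorem}

These statements are proved in Theorem~\ref{thm:bruns}, Theorem~\ref{thm:minimal} and Proposition~\ref{prop:euclidean}, respectively.

\section{Subdirectly irreducible members and their orthogonal systems}\label{sec:systems}

The lattice arguments in this section are of a classical kind; compare \cite{Maeda,vonNeumann}. We include them to obtain the reduction to rings in the form that we need.

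\subsection{Perspective parts}

Call $x$ and $y$ \emph{related} if there are nonzero $x_1\leq x$ and $y_1\leq y$ with $x_1\sim y_1$. This relation is symmetric, and it holds whenever $x\wedge y\neq0$.

\begin{lemma}\label{lem:perspective}
The following hold in a modular ortholattice.
\begin{enumerate}
\item If $x\sim y$, then every $x_1\leq x$ is perspective to some $y_1\leq y$.
\item If $0\neq w\leq x\vee y$ and $w\wedge x=w\wedge y=0$, then $x$ and $y$ are related.
\item If $x,y,z$ are independent and $x\sim z\sim y$, then $x\sim y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $c$ be an axis and put $y_1=y\wedge(x_1\vee c)$. Modularity gives $y_1\vee c=x_1\vee c$, so $c$ is again an axis.

For (ii), put $x_1=x\wedge(y\vee w)$ and $y_1=y\wedge(x\vee w)$. Then
\[
 x_1\vee w=(x\vee w)\wedge(y\vee w)=y_1\vee w,
\]
so $w$ is an axis. Moreover $x_1\vee y=y\vee w\neq y$, whence $x_1\neq0$.

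For (iii), choose axes $a\leq x\vee z$ and $b\leq z\vee y$, and put $c=(a\vee b)\wedge(x\vee y)$. Since $x\vee a\vee b=x\vee y\vee z$, we have $x\vee c=x\vee y$. Independence gives $b\wedge(x\vee z)=b\wedge z=0$. Hence
\[
 x\wedge c=x\wedge\bigl(a\vee(b\wedge(x\vee z))\bigr)=x\wedge a=0.
\]
The same equations hold for $y$ by symmetry.
\end{proof}

\begin{proposition}\label{prop:related}
In a subdirectly irreducible modular ortholattice, any two nonzero elements are related.
\end{proposition}

\begin{proof}
Let $I(y)$ be the set of elements not related to $y$.

\smallskip\noindent\emph{The set $I(y)$ is an ideal.}
We show that $x\in I(y)$ exactly when $x$ lies below every complement of $y$. Suppose that $x\not\leq c$ for a complement $c$ of $y$. Then $x_1=x\wedge(x\wedge c)'$ is nonzero, and it is perspective to $y\wedge(x_1\vee c)$ with axis $c$. Conversely, suppose that nonzero elements $x_1\leq x$ and $y_1\leq y$ have a common complement $d$. Then $c=d\wedge(d\wedge y)'$ is a complement of $y$. Since $x_1\wedge c=0$, we have $x\not\leq c$.

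\smallskip\noindent\emph{It is closed under perspectivity.}
Suppose that $x\in I(y)$, that $x\sim z$, and that $z$ is related to $y$. By Lemma~\ref{lem:perspective}(i) there are nonzero elements $x_1\leq x$, $z_1\leq z$ and $y_1\leq y$ with $x_1\sim z_1\sim y_1$. Their three pairwise meets are zero, since otherwise the same part of the lemma would relate $x$ to $y$. Part (ii) then gives $z_1\wedge(x_1\vee y_1)=0$. Thus the three elements are independent, and part (iii) gives $x_1\sim y_1$, a contradiction.

\smallskip
Now let $a,b$ be nonzero and unrelated. The ideals $I(b)$ and $\bigcap_{x\in I(b)}I(x)$ are closed under perspectivity, and contain $a$ and $b$ respectively. Their intersection is $\{0\}$, since a nonzero element is related to itself. By (O1), this contradicts subdirect irreducibility.
\end{proof}

\begin{corollary}\label{cor:frames}
Let $L$ be a subdirectly irreducible modular ortholattice.
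\begin{enumerate}
\item Every interval $[0,u]$ of finite positive height is simple.
\item If $L$ has height at least $N$, then it contains $N$ nonzero elements that are pairwise orthogonal and pairwise perspective.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:related}, any two atoms are perspective, with an axis below their join. A nonzero ideal of $[0,u]$ closed under perspectivity therefore contains all atoms of $[0,u]$, and hence $u$. This proves (i).

For (ii), a chain $c_0<\dots<c_N$ gives nonzero orthogonal elements $a_i=c_i\wedge c_{i-1}'$. Start with $b_1=a_1$. Suppose that nonzero elements $b_i\leq a_i$, all perspective to $b_1$, have been chosen for $i\leq j<N$. Some nonzero part of $b_1$ is perspective to an element $b_{j+1}\leq a_{j+1}$. Replace $b_1$ by that part, and shrink $b_2,\dots,b_j$ accordingly, using Lemma~\ref{lem:perspective}(i). At the end, the $b_i$ are pairwise perspective by Lemma~\ref{lem:perspective}(iii).
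\end{proof}

\subsection{Passing to a single ring}

\begin{definition}
An \emph{orthogonal system of length $N$} in a $*$-regular ring $S$ consists of a projection $e\neq0$ and elements $u_1,\dots,u_N\in Se$ such that $u_i^*u_j=0$ for $i\neq j$, and each $u_i^*u_i$ is invertible in $eSe$.
\end{definition}

No relation is assumed between the different elements $u_i^*u_i$.

\begin{proposition}\label{prop:ring}
Let $\V$ be an unbounded variety. There is a $*$-regular algebra $S$ over a prime field such that $\Proj(S)\in\V$ and $S$ has orthogonal systems of every finite length.
\end{proposition}

\begin{proof}
Fix $N\geq4$. Corollary~\ref{cor:frames}(ii), (O2) and Theorem~\ref{thm:coordinates} give a $*$-regular ring $S_N$ with $\Proj(S_N)\in\V$ and
\[
 1=e_1+\dots+e_N,
\]
where the $e_i$ are nonzero, orthogonal and pairwise perspective projections. Put $e=e_1$. The right ideals $e_iS_N$ and $eS_N$ have a common complement, so they are isomorphic modules. Thus there are $u_i\in e_iS_Ne$ and $v_i\in eS_Ne_i$ with $v_iu_i=e$ and $u_iv_i=e_i$.

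We have $u_i^*u_j=0$ for $i\neq j$. Furthermore,
\[
 \bigl(v_i(u_i^+)^*e\bigr)\,u_i^*u_i=v_i(u_iu_i^+)^*u_i=v_iu_i=e.
\]
So $u_i^*u_i$ is left invertible in $eS_Ne$, and it is invertible because it is self-adjoint. We have obtained an orthogonal system of length $N$.

Since $1=\sum_i u_iev_i$, no proper ideal contains $e$. The system therefore survives in the quotient of $S_N$ by a maximal ideal. By Lemma~\ref{lem:transfer} we may assume that $S_N$ is simple, so that its centre is a field.

Let $S$ be a nonprincipal ultraproduct of the rings $S_N$. It is a quotient of their product, so $\Proj(S)\in\V$. It is an algebra over the ultraproduct of the centres, and hence over a prime field. For each fixed length, almost all factors have an orthogonal system of that length, and therefore so does $S$.
\end{proof}

\section{Moment matrices over a ring with involution}\label{sec:moments}

We keep the notation $k,P,K,\Sigma$ of Section~\ref{subsec:pfister}. Since $k$ is a prime field, every involution on a $k$-algebra is $k$-linear. Throughout this section, $\Lambda$ is a finite nonempty set of monomials, and $P_\Lambda\subseteq P$ is its linear span.

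\subsection{Prescribing the Schur complements}

\begin{lemma}[Simultaneous Hankel form]\label{lem:hankel}
Let $R$ be a $k$-algebra with involution, and let $d_{\sigma,\mu}\in R$ be invertible and self-adjoint for $\sigma\in\Sigma$ and $\mu\in\Lambda$. There is a $k$-linear map $\ell\colon P\to R$ with self-adjoint values such that, for each $\sigma\in\Sigma$, the matrix
\[
 H_\sigma=\bigl(\ell(\sigma\mu\nu)\bigr)_{\mu,\nu\in\Lambda}
\]
has a factorization
\[
 H_\sigma=U_\sigma^*\,\operatorname{diag}(d_{\sigma,\mu})_{\mu\in\Lambda}\,U_\sigma
\]
with $U_\sigma$ upper unitriangular over $R$.
\end{lemma}

\begin{proof}
By \eqref{eq:parity}, the monomials $\sigma\mu^2$ with $(\sigma,\mu)\in\Sigma\times\Lambda$ are pairwise distinct. Set $\ell=0$ on all other monomials. We define the values $\ell(\sigma\mu^2)$ in increasing order of the monomials $\sigma\mu^2$. At the step for $(\sigma,\mu)$, we arrange that the principal submatrix of $H_\sigma$ indexed by $\{\nu\in\Lambda\mid\nu\leq\mu\}$ has a factorization of the required kind.

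If $\nu,\nu'\leq\mu$ are not both equal to $\mu$, then $\sigma\nu\nu'<\sigma\mu^2$. Hence all entries of this submatrix, apart from the last diagonal entry, have already been defined. They are self-adjoint and symmetrically placed, so the submatrix has the form
\[
 \begin{pmatrix}H&b\\ b^*&\ell(\sigma\mu^2)\end{pmatrix}.
\]
The block $H$ is either empty or was factored at an earlier step. In particular it is invertible and Hermitian. Define
\[
 \ell(\sigma\mu^2)=d_{\sigma,\mu}+b^*H^{-1}b,
\]
which is self-adjoint. Then
\[
 \begin{pmatrix}H&b\\ b^*&\ell(\sigma\mu^2)\end{pmatrix}
 =
 \begin{pmatrix}1&H^{-1}b\\0&1\end{pmatrix}^{\!*}
 \begin{pmatrix}H&0\\0&d_{\sigma,\mu}\end{pmatrix}
 \begin{pmatrix}1&H^{-1}b\\0&1\end{pmatrix}.
\]
Substituting the factorization of $H$ completes the step. Later steps do not change any value already assigned.
\end{proof}

\subsection{Matrix units and their adjoints}

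\begin{proposition}\label{prop:finite}
Let $S$ be a $*$-regular $k$-algebra with an orthogonal system of length $|\Sigma|\,|\Lambda|$. There are $k$-linear maps $\xi_\sigma\colon P_\Lambda\to S$ and elements $r_{\sigma\tau}\in S$, for $\sigma,\tau\in\Sigma$, with the following properties.
\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=14mm]
\item If $\sum_\sigma\xi_\sigma(f_\sigma)=0$, then every $f_\sigma$ is zero.
\item $r_{\sigma\tau}\,\xi_\rho(f)=\delta_{\tau\rho}\,\xi_\sigma(f)$.
\item $r_{\sigma\tau}^*\,\xi_\rho(f)=0$ for $\rho\neq\sigma$.
\item $r_{\sigma\tau}^*\,\xi_\sigma(f)=\xi_\tau(g)$ whenever $f,g\in P_\Lambda$ satisfy $\sigma f=\tau g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Index the system as $u_{\sigma,\mu}\in Se$. Apply Lemma~\ref{lem:hankel} to $R=eSe$ and $d_{\sigma,\mu}=u_{\sigma,\mu}^*u_{\sigma,\mu}$. The rows
\[
 X_\sigma=(u_{\sigma,\mu})_{\mu\in\Lambda}\,U_\sigma
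\]
have entries in $Se$ and satisfy
\begin{equation}\label{eq:gram}
 X_\sigma^*X_\tau=\delta_{\sigma\tau}H_\sigma.
\end{equation}
For $f\in P_\Lambda$, let $[f]$ be its column of coefficients, regarded as a column over $R$ through the embedding $\lambda\mapsto\lambda e$ of $k$. With matrix inverses taken over $R$, define
\[
 \xi_\sigma(f)=X_\sigma[f],\qquad
 r_{\sigma\tau}=X_\sigma H_\tau^{-1}X_\tau^*.
\]

Multiplying $\sum_\sigma X_\sigma[f_\sigma]=0$ on the left by $H_\tau^{-1}X_\tau^*$ gives $[f_\tau]=0$. This proves (M1). Properties (M2) and (M3) follow from \eqref{eq:gram} and the formula $r_{\sigma\tau}^*=X_\tau H_\tau^{-1}X_\sigma^*$.

For (M4), the entry of $H_\sigma[f]$ in position $\mu$ is $\ell(\mu\sigma f)$. The equation $\sigma f=\tau g$ therefore gives $H_\sigma[f]=H_\tau[g]$. Consequently
\[
 r_{\sigma\tau}^*X_\sigma[f]=X_\tau H_\tau^{-1}H_\sigma[f]=X_\tau[g].\qedhere
\]
\end{proof}

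\section{A criterion for matrix quotients of regular subrings}\label{sec:criterion}

\subsection{The criterion}

In the next statement, the field $K$ need not act on $S$ or on $E$, and $E$ need not carry a form.

\begin{proposition}[Restriction to an anisotropic space]\label{prop:criterion}
Let $S$ be a $*$-regular ring and $E$ a left $S$-module. Let $V$ be a finite-dimensional anisotropic space over a field $K$, and let $\iota\colon V\to E$ be an injective additive map. Let $T$ consist of those $s\in S$ for which some $A\in\End_K(V)$ satisfies
\[
 s\,\iota(a)=\iota(Aa),\qquad
 s^*\iota(a)=\iota(A^*a)\qquad(a\in V).
\]
Then $T$ is a $*$-regular subring of $S$. The rule $\pi(s)=A$ defines a homomorphism $\pi\colon T\to\End_K(V)$ preserving the involution and Moore--Penrose inverses.
\end{proposition}

\begin{proof}
The operator $A$ is unique because $\iota$ is injective. It is immediate that $T$ is a subring closed under $*$, and that $\pi$ is a $*$-homomorphism.

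Let $s\in T$ and $A=\pi(s)$. We claim that
\begin{equation}\label{eq:inverse}
 s^+\iota(a)=\iota(A^+a)\qquad(a\in V).
\end{equation}
Since $V$ is finite-dimensional and anisotropic, $V=\ker A^*\oplus\im A$ and $\im A=\im AA^*$. It suffices to check the claim on these two summands, and we do so using \eqref{eq:MP} in both rings. If $A^*a=0$, then $A^+a=0$ and
\[
 s^+\iota(a)=s^+(s^+)^*s^*\iota(a)=0.
\]
If $a=AA^*b$, then
\[
 s^+\iota(a)=s^+ss^*\iota(b)=s^*\iota(b)=\iota(A^*b)=\iota(A^+a).
\]
This proves \eqref{eq:inverse}. Applied to $s^*\in T$, it gives $(s^+)^*\iota(a)=\iota((A^+)^*a)$. Thus $s^+\in T$ and $\pi(s^+)=A^+$.
\end{proof}

\subsection{Application to the moment construction}

Any finite set of rational functions has a common denominator. This allows us to assemble the finite models of Section~\ref{sec:moments} into a model of the whole Pfister space.

\begin{theorem}\label{thm:ring}
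Let $S$ be a $*$-regular algebra over the prime field of characteristic $p$, with orthogonal systems of every finite length. For every $m\geq1$, the $*$-regular ring $\End_K(V_{p,m})$ is a homomorphic image of a $*$-regular subring of $S^{\N}$. Consequently
\[
 \G_p\subseteq\Var(\Proj(S)).
\]
\end{theorem}

\begin{proof}
\emph{The embedding.}
The ring $P$ is countable. Enumerate its nonzero elements as $f_1,f_2,\dots$, and put $F_N=f_1\cdots f_N$. Let $\Lambda_N$ be the set of monomials of degree at most $\deg F_N+N$. For each $c\in K$,
\begin{equation}\label{eq:eventual}
 cF_N\in P_{\Lambda_N}\qquad\text{for all sufficiently large }N.
\end{equation}
Indeed, write a nonzero $c$ as $g/f_j$. For $N\geq j$, the element $cF_N$ is a polynomial of degree at most $\deg F_N+\deg g$.

Apply Proposition~\ref{prop:finite} to each $\Lambda_N$, obtaining maps $\xi_\sigma^N$ and elements $r_{\sigma\tau}^N$. Let $E$ be the quotient of the left $S^{\N}$-module $S^{\N}$ by the sequences that are eventually zero. Define $\iota\colon V_{p,m}\to E$ by letting $\iota(a)$ be the class of the sequence
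\[
 \Bigl(\sum_{\sigma\in\Sigma}\xi_\sigma^N(a_\sigma F_N)\Bigr)_{N}.
\]
By \eqref{eq:eventual}, all but finitely many terms are defined, so the class is well-defined. The map $\iota$ is additive, and it is injective by (M1). Proposition~\ref{prop:criterion}, applied to the ring $S^{\N}$, gives a $*$-regular subring $T\subseteq S^{\N}$ and a homomorphism
\[
 \pi\colon T\longrightarrow\End_K(V_{p,m}).
\]

\smallskip\noindent\emph{The matrix units.}
Let $E_{\sigma\tau}$ be the standard matrix units of $\End_K(K^\Sigma)$. Their adjoints for the Pfister form are
\[
 E_{\sigma\tau}^*=\frac{\sigma}{\tau}\,E_{\tau\sigma}.
\]
Put $r_{\sigma\tau}=(r_{\sigma\tau}^N)_N\in S^{\N}$, and fix $a\in V_{p,m}$. Property (M2) gives $r_{\sigma\tau}\iota(a)=\iota(E_{\sigma\tau}a)$. For large $N$, both
\[
 f=a_\sigma F_N\qquad\text{and}\qquad g=\frac{\sigma}{\tau}\,a_\sigma F_N
\]
belong to $P_{\Lambda_N}$, and they satisfy $\sigma f=\tau g$. Hence (M3) and (M4) give $r_{\sigma\tau}^*\iota(a)=\iota(E_{\sigma\tau}^*a)$. Therefore $r_{\sigma\tau}\in T$ and $\pi(r_{\sigma\tau})=E_{\sigma\tau}$.

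\smallskip\noindent\emph{Surjectivity.}
The image of $\pi$ is a $*$-regular subring containing every matrix unit. The set
\[
 K_0=\{c\in K\mid cE_{11}\in\pi(T)\}
\]
is a subring of $K$. It is a subfield, because $(cE_{11})^+=c^{-1}E_{11}$ for $c\neq0$. It contains every $\sigma\in\Sigma$, because $E_{\sigma1}^*E_{\sigma1}=\sigma E_{11}$. Since $k$ is a prime field, it follows that $K_0=K$. Thus $\pi(T)$ contains $cE_{\sigma\tau}=E_{\sigma1}(cE_{11})E_{1\tau}$ for all $c\in K$, and $\pi$ is surjective.

By Lemma~\ref{lem:transfer}, $\Lat(V_{p,m})$ belongs to $\Var(\Proj(S))$ for every $m$.
\end{proof}

\section{Minimal varieties and Bruns's conjecture}\label{sec:varieties}

\subsection{The minimal unbounded varieties}

To distinguish the characteristics, we use a theorem of Hutchinson and Cz\'edli \cite{HC}. For integers $a\geq0$ and $b\geq1$, there is a lattice identity $\Delta(a,b)$ which holds in the submodule lattices of all modules over a ring $R$ if and only if the equation $ax=b\cdot1$ has a solution in $R$.

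\begin{theorem}\label{thm:minimal}
A variety of modular ortholattices is unbounded if and only if it contains some $\G_p$. The varieties $\G_p$, for $p$ prime or zero, are pairwise incomparable and are exactly the minimal unbounded varieties.
\end{theorem}

\begin{proof}
Each $\G_p$ is unbounded, since $\Lat(V_{p,m})$ is simple of height $2^m$. Conversely, every unbounded variety contains some $\G_p$, by Proposition~\ref{prop:ring} and Theorem~\ref{thm:ring}.

Let $p\neq q$. Take the identity $\Delta(0,p)$ if $p$ is prime, and $\Delta(q,1)$ if $p=0$. It holds in $\G_p$, and fails in the subspace lattice of some vector space over the prime field of characteristic $q$. That lattice is the ideal lattice of its lattice of finite-dimensional subspaces, and passage to ideal lattices preserves identities. So the identity already fails for a finite-dimensional space. By extension of scalars, the subspace lattice of this space embeds, as a lattice, in $\Lat(V_{q,m})$ for large $m$. Hence $\G_q\not\subseteq\G_p$.

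An unbounded subvariety of $\G_p$ contains some $\G_q$, and then $q=p$. Thus $\G_p$ is minimal. The first assertion shows that there are no other minimal unbounded varieties.
\end{proof}

\subsection{Members of prescribed height}

\begin{theorem}[Bruns's conjecture in every dimension]\label{thm:bruns}
If a variety $\V$ of modular ortholattices has a subdirectly irreducible member of height at least $n\geq1$, then it has a simple member of height exactly $n$. In particular, if $\V\not\subseteq\Var(\MO_\omega)$, then $\V$ contains a plane.
\end{theorem}

\begin{proof}
Let $L\in\V$ be subdirectly irreducible of height at least $n$. If its height is infinite, then $\V$ is unbounded. Theorem~\ref{thm:minimal} then allows us to replace $L$ by some $\Lat(V_{p,m})$ with $2^m\geq n$. So we may assume that $L$ has finite height. Choose an element $u$ of height $n$. The interval $[0,u]$ belongs to $\V$ by (O2), and is simple by Corollary~\ref{cor:frames}(i).

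A nontrivial modular ortholattice of height at most two belongs to $\Var(\MO_\omega)$, because its finitely generated subalgebras embed in $\MO_\omega$. A variety is generated by its subdirectly irreducible members. Thus, if $\V\not\subseteq\Var(\MO_\omega)$, the first assertion applies with $n=3$.
\end{proof}

The next consequence includes Roddy's theorem \cite{Roddy}, which has not been used above.

\begin{corollary}\label{cor:covers}
Every variety not contained in $\Var(\MO_\omega)$ contains an upper cover of $\Var(\MO_\omega)$ in the lattice of varieties. Each such cover is generated by a plane.
\end{corollary}

\begin{proof}
By Baer's theorem \cite{Baer}, a polarity of a finite projective plane has an absolute point. Hence every plane in our sense is infinite, and so are its lines. By (O2), a variety containing a plane therefore contains $\MO_\omega$. On the other hand, $\Var(\MO_\omega)$ contains no plane: by J\'onsson's lemma \cite{Jonsson}, its subdirectly irreducible members are homomorphic images of subalgebras of ultrapowers of $\MO_\omega$, and so have height at most two.

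Consider a chain of varieties $\V_i$, and suppose that each contains a plane $L_i$. Choose an ultrafilter on the index set that contains all the sets $\{j\mid\V_j\subseteq\V_i\}$. The corresponding ultraproduct of the $L_i$ belongs to every $\V_i$. It is a plane, since being a plane is a first-order property. By Zorn's lemma, every variety containing a plane has a subvariety that is minimal with this property. By Theorem~\ref{thm:bruns}, these minimal varieties are exactly the upper covers of $\Var(\MO_\omega)$. Each of them is generated by any plane that it contains.
\end{proof}

\section{Comparison with Euclidean spaces and the question of generation}\label{sec:comparison}

\subsection{Why orthonormal systems are not available}

If the elements $u_i^*u_i$ of an orthogonal system could always be made equal, the moment construction would be unnecessary. We show that this fails in the varieties $\G_p$, even in characteristic zero, and that the failure is expressed by an identity.

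\begin{lemma}\label{lem:rigid}
If $a,b\in V_{p,m}$ are nonzero and $\langle a,a\rangle=\langle b,b\rangle$, then $\langle a,b\rangle\neq0$.
\end{lemma}

\begin{proof}
After multiplying both vectors by a common denominator, we may assume that their coordinates are polynomials. The leading monomial of $\langle a,a\rangle$ is the largest of the distinct monomials $\tau\lm(a_\tau)^2$, and similarly for $b$. By \eqref{eq:parity}, the two maxima occur at the same index $\sigma$. For $\tau\neq\sigma$ with $a_\tau b_\tau\neq0$, multiplying the two strict inequalities gives
\[
 \bigl(\tau\lm(a_\tau)\lm(b_\tau)\bigr)^2
 <\bigl(\sigma\lm(a_\sigma)\lm(b_\sigma)\bigr)^2.
\]
Hence the leading term of $\sigma a_\sigma b_\sigma$ cannot cancel in $\langle a,b\rangle$.
\end{proof}

\begin{proposition}\label{prop:euclidean}
There is an identity in five variables that holds in every $\G_p$ and fails in $\Lat(\Q^3)$. Moreover,
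\[
 \G_0\subsetneq\Var\{\Lat(\Q^n)\mid n\geq1\}.
\]
\end{proposition}

\begin{proof}
Put
\[
 \gamma(w;x,y)=w\wedge(x\vee y)\wedge\bigl((w\wedge x)\vee(w\wedge y)\bigr)'.
\]
From variables $w_1,\dots,w_5$, form the terms
\begin{gather*}
 x=w_1,\qquad y=w_2\wedge x',\qquad z=w_3\wedge(x\vee y)',\\
 c=\gamma(w_4;x,y),\qquad d=\gamma(w_5;x,z),\\
 f=(c\vee z)\wedge(d\vee y),\qquad
 g=(f\vee x)\wedge(y\vee z),\qquad
 h=(d\vee g)\wedge(x\vee y).
\end{gather*}
The identity is $h\wedge c'=0$.

Evaluate these terms in $\Lat(V_{p,m})$. The subspaces $x,y,z$ are pairwise orthogonal. The subspace $c\leq x\vee y$ meets $x$ and $y$ trivially, so it is the graph of an injective linear map $r$ from a subspace of $x$ to $y$. Likewise, $d$ is the graph of an injective linear map $s$ from a subspace of $x$ to $z$. With $v$ ranging over the intersection of the two domains, we find successively
\[
 f=\{v+rv+sv\},\qquad g=\{rv+sv\},\qquad h=\{v-rv\}.
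\]
If $v-rv\in c'$, then
\[
 0=\langle v-rv,v+rv\rangle=\langle v,v\rangle-\langle rv,rv\rangle.
\]
Since $v$ and $rv$ are orthogonal, Lemma~\ref{lem:rigid} gives $v=0$. So the identity holds in $\G_p$.

In $\Q^3$, substitute the lines spanned by $e_1,e_2,e_3,e_1+e_2,e_1+e_3$. Then $c$ is spanned by $e_1+e_2$ and $h$ by $e_1-e_2$, so the identity fails.

Finally, the inclusion follows from Theorem~\ref{thm:ring}, applied to $\prod_n M_n(\Q)$ with the transpose involution. The identity shows that the inclusion is proper.
\end{proof}

\subsection{Generation by members of finite height}

\begin{remark}[Scope of the construction]
The proof of Theorem~\ref{thm:ring} uses nothing about the elements $u_i^*u_i$ beyond their being self-adjoint and invertible. For this reason it applies to every unbounded variety. For the same reason, the resulting geometries retain only the characteristic of the original ring, and Proposition~\ref{prop:euclidean} shows that they can generate a strictly smaller variety. We therefore make no claim on the separate question of which varieties are generated by their members of finite height; see \cite{HR14} for that problem.
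\end{remark}

\end{document}
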